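\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathrm{H}_b}
\newcommand{\Pc}{\mathcal{P}}

\title[Cup products via lifts to the group ring]{Cup Products in Bounded Cohomology of the Free Group via Lifts to the Group Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuer proved that, in the bounded cohomology of a non-abelian free group, the class of a $\Delta$-decomposable quasimorphism has trivial cup product with the class of any $\Delta$-continuous quasimorphism. We give a short, self-contained proof in which the second factor may be any bounded class of positive degree. We lift the quasimorphism to the group ring by recording where each of its summands is read. A coning argument, used by Bucher and Frigerio for volume classes, then gives a bounded primitive directly from the Leibniz rule. Neither aligned cochains nor unbounded correction terms are needed.
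\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology became a tool in geometry and group theory through the work of Gromov \cite{Gro82}; a textbook account is \cite{Fri17}. It is still not understood for a non-abelian free group $F$. The space $\Hb^n(F,\R)$ has infinite dimension for $n=2$ and $n=3$ \cite{Bro81,Som97}, and whether it vanishes for $n\geq 4$ is open.

Each class of degree two has the form $[\delta\phi]$ for a quasimorphism $\phi\colon F\to\R$, so cup products with such classes are natural candidates for non-zero classes in higher degree. For the standard quasimorphisms these products vanish.

\begin{theorem}\label{thm:A}
Let $\phi\colon F\to\R$ be a Brooks quasimorphism or a Rolli quasimorphism. Then $[\delta\phi]\smile\alpha=0$ for every $k\geq1$ and every $\alpha\in\Hb^k(F,\R)$.
\end{theorem}

Bucher and Monod \cite{BM18} proved this for a product of two Brooks classes. Heuer \cite{Heu20} proved it when each factor is a Rolli class or a Brooks class on a non self-overlapping word. To do so he introduced \emph{decompositions} $\Delta$ of $F$ and \emph{$\Delta$-decomposable} quasimorphisms (Definitions \ref{def:dec} and \ref{def:decqm}). His main theorem says that $[\delta\phi]\smile[\delta\psi]=0$ if $\phi$ is $\Delta$-decomposable and the quasimorphism $\psi$ satisfies a regularity condition called $\Delta$-continuity. We will not need that condition.

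\begin{theorem}\label{thm:B}
Let $\Delta$ be a decomposition of $F$ and let $\phi$ be a $\Delta$-decomposable quasimorphism. Then $[\delta\phi]\smile\alpha=0$ for every $k\geq1$ and every $\alpha\in\Hb^k(F,\R)$. In particular, $[\delta\phi]\smile[\delta\psi]=0$ in $\Hb^4(F,\R)$ for every quasimorphism $\psi$, whether $\Delta$-continuous or not.
\end{theorem}

In this generality both statements are due to Amontova and Bucher \cite{AB22}. The purpose of this note is to simplify the proof.

The earlier proofs of Heuer's theorem share one plan. If $\omega$ represents $\alpha$, then $\phi\smile\omega$ is a primitive of $\delta\phi\smile\omega$, in general an unbounded one. One designs an auxiliary unbounded cochain $\eta$, expands $\phi\smile\omega+\delta\eta$, and checks that the unbounded terms cancel. Heuer needs two auxiliary cochains and a case analysis of quadrangles in the Cayley tree. Amontova and Bucher need one, but they work only on aligned tuples, and so rely on the theorem of Bucher and Monod that aligned cochains compute bounded cohomology \cite{BM18,BM19}. Hofmann \cite{Hof24}, following Br\"uck, Fournier-Facio and L\"oh \cite{BFL22}, carries out the plan on all tuples, in a general framework of weight quasimorphisms.

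Our proof does not pass through $\phi\smile\omega$ and has no $\eta$. The number $\phi(x^{-1}y)$ is a sum of weights read along a path from $x$ to $y$. Leaving each weight where it is read gives an element $\Phi(x,y)$ of the group ring $\R[F]$. The cancellation which makes $\phi$ a quasimorphism already takes place in $\R[F]$, so $\delta\Phi$ is bounded in the $\ell^1$-norm (Proposition \ref{prop:lift}). If $\omega$ is extended linearly in its first argument, then
\[
\beta(x_0,\dots,x_{k+1})=\omega\bigl(\delta\Phi(x_0,x_1,x_2),\,x_2,\dots,x_{k+1}\bigr)
\]
is visibly bounded, and the Leibniz rule gives $\delta\beta=\delta\phi\smile\omega$ (Theorem \ref{thm:C}). This is the whole argument.

The second step is that of Bucher and Frigerio \cite{BF26}. They treat classes of bounded top-degree differential forms by splitting the cocycle over the translates of a fundamental domain and multiplying each summand by a cone on $\omega$. What we add is that $\Delta$-decomposable quasimorphisms split in the same way, with no manifold present, and that this replaces the constructions described above. Sharing a weight equally between the two ends of a step is an idea from \cite{BFL22,Hof24}, and vector-valued Brooks and Rolli quasimorphisms appear in \cite{BBF16,Rol13}. When written out, $\beta$ has the same shape as the expression reached at the end of the computation in \cite{AB22}. The gain is that it can be defined and verified without that computation.

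Heuer's question whether \emph{all} products of two classes in $\Hb^2(F,\R)$ vanish is not settled here.

\subsection*{Organisation}
Section \ref{sec:prelim} fixes notation and defines lifts. Section \ref{sec:dec} recalls decompositions and constructs the lifts. Section \ref{sec:prim} gives the primitive and deduces Theorems \ref{thm:A} and \ref{thm:B}. The proof of Theorem \ref{thm:B} consists of Proposition \ref{prop:lift} and Theorem \ref{thm:C} alone.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Throughout, $G$ is an arbitrary group and $F$ is a non-abelian free group with a fixed basis. The group ring $\R[G]$ has basis $(e_v)_{v\in G}$, and $G$ acts on it by $ge_v=e_{gv}$. For a finite sum $a=\sum_v a_ve_v$ we put
\[
\varepsilon(a)=\sum_v a_v,\qquad \|a\|_1=\sum_v|a_v|.
\]

\subsection{Bounded cohomology and the cup product}
We use homogeneous notation. An \emph{$n$-cochain} is any function $a\colon G^{n+1}\to\R$. It is \emph{invariant} if $a(gx_0,\dots,gx_n)=a(x_0,\dots,x_n)$ for all $g,x_0,\dots,x_n\in G$. For an $n$-cochain $a$ and an $m$-cochain $b$ set
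\begin{align*}
\delta a(x_0,\dots,x_{n+1})&=\sum_{i=0}^{n+1}(-1)^i a(x_0,\dots,\widehat{x_i},\dots,x_{n+1}),\\
(a\smile b)(x_0,\dots,x_{n+m})&=a(x_0,\dots,x_n)\,b(x_n,\dots,x_{n+m}).
\end{align*}
The same formula defines $\delta$ on functions with values in $\R[G]$. All cochains, invariant or not, satisfy $\delta\delta a=0$ and the Leibniz rule
\begin{equation}\label{eq:leibniz}
\delta(a\smile b)=\delta a\smile b+(-1)^n a\smile\delta b.
\end{equation}

The \emph{bounded cohomology} $\Hb^*(G,\R)$ is the cohomology of the complex of bounded invariant cochains, and $\smile$ induces its cup product. This agrees with the inhomogeneous definition in \cite{Heu20}: the substitution $g_i=x_{i-1}^{-1}x_i$ identifies functions of $(g_1,\dots,g_n)$ with invariant $n$-cochains, and it preserves $\delta$, $\smile$ and the supremum norm.

\subsection{Quasimorphisms}
We regard a function $\phi\colon G\to\R$ as the invariant $1$-cochain $(x,y)\mapsto\phi(x^{-1}y)$. It is a \emph{quasimorphism} if $\delta\phi$ is bounded, and it then defines a class $[\delta\phi]\in\Hb^2(G,\R)$.

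\begin{exmp}[\cite{Bro81}]\label{ex:brooks}
For a non-trivial reduced word $w$, let $\nu_w(g)$ be the number of occurrences of $w$ in the reduced word of $g\in F$, overlaps allowed. The \emph{Brooks quasimorphism} on $w$ is $\phi_w=\nu_w-\nu_{w^{-1}}$.
\end{exmp}

\begin{exmp}[\cite{Rol09}]\label{ex:rolli}
Let $\Pc_{rolli}\subset F$ be the set of non-trivial powers of basis elements. Every $g\in F$ is uniquely a product $g_1\cdots g_n$ of elements of $\Pc_{rolli}$ in which neighbouring factors are powers of different basis elements. The $g_j$ are the \emph{syllables} of $g$. A bounded function $\lambda\colon\Pc_{rolli}\to\R$ with $\lambda(p^{-1})=-\lambda(p)$ defines the \emph{Rolli quasimorphism} $g\mapsto\sum_j\lambda(g_j)$.
\end{exmp}

\begin{defn}\label{def:lift}
A \emph{lift} of $\phi\colon G\to\R$ is a map $\Phi\colon G^2\to\R[G]$ such that
\begin{enumerate}
\item[(L1)] $\Phi(gx,gy)=g\,\Phi(x,y)$ for all $g,x,y\in G$,
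\item[(L2)] $\varepsilon(\Phi(x,y))=\phi(x^{-1}y)$ for all $x,y\in G$, and
\item[(L3)] $\|\delta\Phi\|:=\sup_{x,y,z\in G}\|\delta\Phi(x,y,z)\|_1$ is finite.
\end{enumerate}
\end{defn}

Since $|\varepsilon(a)|\leq\|a\|_1$, a function which has a lift is a quasimorphism.

\section{Decompositions and lifts}\label{sec:dec}

\subsection{Decompositions of $F$}
Let $\Pc\subset F$ be closed under inversion; its elements are called \emph{pieces}. For a finite sequence of pieces $s=(g_1,\dots,g_n)$ write $s^{-1}=(g_n^{-1},\dots,g_1^{-1})$. A dot denotes concatenation of sequences.

\begin{defn}\label{def:dec}
A \emph{decomposition} $\Delta$ assigns to each $g\in F$ a finite sequence of pieces $\Delta(g)$ with product $g$, subject to two conditions.
\begin{enumerate}
\item[(D1)] $\Delta(g^{-1})=\Delta(g)^{-1}$ for all $g\in F$.
\item[(D2)] There is a constant $R$ such that for all $g,h\in F$ one can write
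\[
\Delta(g)=c_1^{-1}\cdot r_1\cdot c_2,\qquad
\Delta(h)=c_2^{-1}\cdot r_2\cdot c_3,\qquad
\Delta((gh)^{-1})=c_3^{-1}\cdot r_3\cdot c_1
\]
with sequences of pieces $c_i$ and $r_i$, each $r_i$ of length at most $R$.
\end{enumerate}
\end{defn}

The definition in \cite[Section 3]{Heu20} asks for more: the pieces of $g$ multiply without cancellation, $\Delta$ is infix closed, and the $c_i$ are as long as possible. Every decomposition in Heuer's sense is thus one in the sense above.

\begin{defn}\label{def:decqm}
A function $\phi\colon F\to\R$ is \emph{$\Delta$-decomposable} if there is a bounded $\lambda\colon\Pc\to\R$ with $\lambda(p^{-1})=-\lambda(p)$ such that $\phi(g)=\sum_{j=1}^n\lambda(g_j)$ whenever $\Delta(g)=(g_1,\dots,g_n)$.
\end{defn}

\begin{exmp}\label{ex:rollidec}
Let $\Delta_{rolli}(g)$ be the sequence of syllables of $g$. Condition (D1) is clear. For (D2), write $g=t_1^{-1}t_2$, $h=t_2^{-1}t_3$ and $(gh)^{-1}=t_3^{-1}t_1$ without cancellation. Let $c_i$ be $\Delta_{rolli}(t_i)$ with its first entry removed, or the empty sequence if $t_i=1$. In each of the three products only the two syllables at the junction can merge, so (D2) holds with $R=2$. Hence Rolli quasimorphisms are $\Delta_{rolli}$-decomposable.
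\end{exmp}

\subsection{Lifting $\Delta$-decomposable quasimorphisms}
The next proof is Heuer's proof that $\phi$ is a quasimorphism, carried out in $\R[F]$ in place of $\R$.

\begin{prop}\label{prop:lift}
Every $\Delta$-decomposable $\phi$ has a lift $\Phi$ with $\|\delta\Phi\|\leq 3R\|\lambda\|_\infty$.
\end{prop}

\begin{proof}
Call a pair $(u,u')\in F^2$ a \emph{step} if $u^{-1}u'\in\Pc$, and give it the weight
\[
W(u,u')=\tfrac12\,\lambda(u^{-1}u')\,(e_u+e_{u'})\in\R[F].
\]
A weight has norm at most $\|\lambda\|_\infty$, and it changes sign when the step is reversed. If $\Delta(x^{-1}y)=(g_1,\dots,g_n)$, then the points $p_j=xg_1\cdots g_j$ form a path of steps from $p_0=x$ to $p_n=y$. Put
\[
\Phi(x,y)=\sum_{j=1}^n W(p_{j-1},p_j).
\]
Properties (L1) and (L2) hold by construction. By (D1), the path from $z$ to $x$ is the reverse of the path from $x$ to $z$, so
\[
\delta\Phi(x,y,z)=\Phi(x,y)+\Phi(y,z)+\Phi(z,x).
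\]
Apply (D2) to $g=x^{-1}y$ and $h=y^{-1}z$. The path from $x$ to $y$ ends with steps spelling $c_2$, and the path from $y$ to $z$ begins with steps spelling $c_2^{-1}$. These are the same steps reversed, so their weights cancel. The same happens at $z$ with $c_3$ and at $x$ with $c_1$. Only the steps spelling $r_1$, $r_2$ and $r_3$ remain, and there are at most $3R$ of them.
\end{proof}

\subsection{Lifting Brooks quasimorphisms}
This subsection is needed only for Theorem \ref{thm:A}. The lift is the counting quasi-cocycle of \cite{BBF16}.

\begin{prop}\label{prop:brooks}
If $w$ has length $\ell\geq1$, then $\phi_w$ has a lift $\Phi$ with $\|\delta\Phi\|\leq6(\ell-1)$.
\end{prop}

\begin{proof}
Write $[x,y]$ for the oriented geodesic from $x$ to $y$ in the Cayley tree. Let $N(x,y)$ be the sum of the $e_v$ for which $[v,vw]$ is an oriented subpath of $[x,y]$, and put $\Phi(x,y)=N(x,y)-N(y,x)$. Then (L1) holds, and so does (L2) because $\nu_w(g^{-1})=\nu_{w^{-1}}(g)$.

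If $m$ is a vertex of $[x,y]$, then at most $\ell-1$ subpaths of length $\ell$ contain $m$ in their interior. Hence $\|N(x,y)-N(x,m)-N(m,y)\|_1\leq\ell-1$. Subtracting the same expression with $x$ and $y$ exchanged gives
\[
\bigl\|\Phi(x,y)-\bigl(\Phi(m,y)-\Phi(m,x)\bigr)\bigr\|_1\leq2(\ell-1).
\]
Now let $m$ be the centre of the tripod spanned by $x,y,z$, and apply this estimate to the three terms of $\delta\Phi(x,y,z)$. The terms $\Phi(m,\cdot)$ cancel, and the bound follows.
\end{proof}

\section{The bounded primitive}\label{sec:prim}

For a lift $\Phi$ and $v\in G$, let $\Phi_v(x,y)$ be the coefficient of $e_v$ in $\Phi(x,y)$. For a $k$-cochain $\omega$ with $k\geq1$, let $\omega_v$ be its \emph{cone} at $v$, the $(k-1)$-cochain
\[
\omega_v(y_1,\dots,y_k)=\omega(v,y_1,\dots,y_k).
\]

\begin{theorem}\label{thm:C}
Let $G$ be a group, let $\phi\colon G\to\R$ have a lift $\Phi$, and let $\omega$ be a bounded invariant $k$-cocycle with $k\geq1$. Then
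\[
\beta=\sum_{v\in G}\delta\Phi_v\smile\omega_v
\]
is an invariant cochain with $\|\beta\|_\infty\leq\|\delta\Phi\|\,\|\omega\|_\infty$ and $\delta\beta=\delta\phi\smile\omega$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:C}}
The argument follows \cite[Section 4]{BF26}. We have
\[
\beta(x_0,\dots,x_{k+1})=\sum_{v\in G}\delta\Phi_v(x_0,x_1,x_2)\,\omega(v,x_2,\dots,x_{k+1}).
\]
This sum is finite, and by (L3) its absolute value is at most $\|\delta\Phi\|\,\|\omega\|_\infty$. By (L1) and the invariance of $\omega$, a summand is unchanged when $v$ and all the $x_i$ are multiplied on the left by the same element. So $\beta$ is invariant.

The cocycle identity $\delta\omega(v,y_0,\dots,y_k)=0$ says exactly that $\delta\omega_v=\omega$. The Leibniz rule \eqref{eq:leibniz} and (L2) therefore give
\[
\delta\beta=\sum_{v\in G}\delta\Phi_v\smile\delta\omega_v
=\Bigl(\sum_{v\in G}\delta\Phi_v\Bigr)\smile\omega
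=\delta\phi\smile\omega. \tag*{\qedsymbol}
\]

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
A $\Delta$-decomposable quasimorphism has a lift by Proposition \ref{prop:lift}. This covers Rolli quasimorphisms by Example \ref{ex:rollidec}, and Brooks quasimorphisms have lifts by Proposition \ref{prop:brooks}. In each case, represent $\alpha$ by a bounded invariant cocycle $\omega$. By Theorem \ref{thm:C}, $\delta\phi\smile\omega$ is the coboundary of a bounded invariant cochain, so $[\delta\phi]\smile\alpha=0$. Heuer's statements are the case $\omega=\delta\psi$. \qed

\begin{rmk}
The vanishing of Massey products, due to Marasco \cite{Mar22} and Hofmann \cite{Hof24}, comes out of the same formula. In the setting of Theorem \ref{thm:C}, let $\omega'$ be a second bounded invariant cocycle, of degree $l\geq1$, and put
\[
\beta'=\sum_{v\in G}\omega'_v\smile\delta\Phi_v,\qquad
\tau=\sum_{v\in G}\omega'_v\smile\delta\Phi_v\smile\omega_v.
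\]
These cochains are bounded and invariant for the same reasons as $\beta$. By \eqref{eq:leibniz},
\[
\delta\beta'=\omega'\smile\delta\phi
\qquad\text{and}\qquad
\delta\tau=\omega'\smile\beta-(-1)^l\beta'\smile\omega.
\]
Up to sign, the last expression represents an element of the triple product $\langle[\omega'],[\delta\phi],[\omega]\rangle$, which therefore contains $0$.
\end{rmk}

\end{document}
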